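\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{Th}{Theorem}[section]
\newtheorem*{Thbis}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Alg}{ALGORITHM}
\newtheorem*{Rks}{Remarks}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{A short proof of the universality of crossing probabilities on random half-planar maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Richier proved that critical site, bond and face percolation on the uniform infinite half-planar triangulation and quadrangulation all have the same limiting crossing probabilities. We give a short proof which treats the six models together. One peeling exploration produces a crossing, and another one produces an obstacle to crossings. The arcsine law for renewal processes bounds from below the probability that each of them succeeds, and the two bounds add up to one. We also include a proof of the value of the site percolation threshold.
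\end{abstract}

\section{Introduction}

We consider Bernoulli percolation on the sites, bonds or faces of the Uniform Infinite Half-Planar Triangulation and Quadrangulation (UIHPT and UIHPQ). These maps were introduced by Angel \cite{A05}, and percolation on them is studied with his peeling process \cite{A03}. As in \cite{AC,R}, the symbol $*$ stands for $\triangle$ (loopless triangulations) or $\square$ (quadrangulations). Definitions are given in Section \ref{SecMaps}.

Angel and Curien \cite{AC} found the bond and face percolation thresholds. The site threshold is due to Angel for triangulations and to Richier \cite{R} for quadrangulations, and Budd and Curien \cite{BC} later computed it for bipartite Boltzmann maps. We need its value, and prove it again in Section \ref{SecPeeling}.

\begin{Th}\label{ThPc}
With a free boundary condition, $p^{\triangle}_{c,\mathrm{site}}=1/2$ and $p^{\square}_{c,\mathrm{site}}=5/9$. In both cases the cluster of the origin is almost surely finite at the threshold.
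\end{Th}

Our subject is the analogue of Cardy's formula on these maps. Colour the boundary, from left to right, with an infinite white segment, a black segment of length $\lfloor\lambda a\rfloor$, a white segment of length $\lfloor\lambda b\rfloor$ and an infinite black segment. Let $\mathsf{C}^*(\lambda a,\lambda b)$ be the event that a black path joins the two black segments. Angel \cite{A05} found the limit of its probability for site percolation on the UIHPT, and Richier \cite[Theorem 1.2]{R} showed that the limit is the same in the five other models.

\begin{Th}\label{ThMain}
Let $a,b\geq 0$, not both zero. For site, bond and face percolation at the critical point, on the UIHPT and on the UIHPQ,
$$\lim_{\lambda\to+\infty}\PP\big(\mathsf{C}^*(\lambda a,\lambda b)\big)=\frac1\pi\arccos\left(\frac{b-a}{a+b}\right).$$
\end{Th}

The proof in \cite{R} explores the map from the left end of the finite black segment until this segment is swallowed, and then decides whether a crossing has occurred. The difficult case is when the last face reaches the infinite black segment, for the crossing must then be found in the unexplored region under that face. This calls for a classification of the possible last faces, the local convergence of Boltzmann maps, and the absence of dual percolation at criticality (replaced by a further exploration in the site case).

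We never look under a face. Instead, we run the peeling process from two different points.
\begin{itemize}
\item Started at the left end of the \emph{infinite} black segment, it builds a black path as it goes. If it touches the boundary in the finite black segment in a suitable way, there is a crossing. This has probability at least $\frac2\pi\arctan\sqrt{a/b}-o(1)$.
\item Started at the left end of the \emph{finite} black segment, it builds a white barrier as it goes. If it touches the boundary in the finite white segment in a suitable way, there is no crossing. This has probability at least $\frac2\pi\arctan\sqrt{b/a}-o(1)$.
\end{itemize}
The two bounds add up to one, so both are sharp. They are the same estimate, because a single recursion describes both explorations in all six models. Besides the three ingredients listed above, this removes the convergence to a stable process and the estimates on ladder epochs used in \cite{R}.

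\begin{Rks}
We take from the literature the law of one peeling step, the bond and face thresholds of \cite{AC}, and classical renewal theory. No result of \cite{R} is assumed.

Several ideas are borrowed. The link between crossings and overshoots of a random walk is Angel's \cite{A05}. For site percolation on triangulations, he also noted that the crossing can be viewed from the infinite black segment, and that exchanging $a$ and $b$ gives complementary probabilities. The bond and face explorations, and the device of leaving colours hidden until they are needed, come from \cite{AC}. Our site exploration is the vertex-peeling of \cite{R}, counted one face at a time. The comparison of a white boundary with a free one through a random walk also appears in \cite{R}, and our proof of Theorem \ref{ThPc} is essentially Richier's. Boundary lengths on both sides of an exploration are a standard tool; see for instance \cite{GM}, where Gwynne and Miller obtain the scaling limit of the whole exploration path for two of the six models. The contribution of this note is the reduction to two matching lower bounds, together with their common proof.
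\end{Rks}

\section{Random planar maps and percolation models}\label{SecMaps}

\subsection{Spatial Markov property and configurations}

The UIHP-$*$ is the local limit of uniform $*$-angulations of the $m$-gon, when first the number of inner vertices and then $m$ tend to infinity \cite{A05,AC}. It is a locally finite map $M$, properly embedded in the closed upper half-plane, with a simple boundary $\partial M$ whose vertices we identify with $\mathbb{Z}$. Its law is invariant under translation of the root along the boundary.

To \emph{peel} an edge $e$ of $\partial M$ is to remove the face $\sA$ incident to $e$, along with the finite regions that $\sA$ cuts off from infinity. Call $M'$ the remaining map. Its boundary is obtained from $\partial M$ as follows. The edge $e$ disappears, together with $\cR^l\geq0$ edges on its left and $\cR^r\geq 0$ edges on its right, which are said to be \emph{swallowed}. They are replaced by a path of $\cE\in\{1,2,3\}$ edges of $\sA$, the \emph{exposed path}, whose edges and interior vertices do not belong to $\partial M$.

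\begin{Prop}[{\cite[Theorem 2.2]{A05}, \cite[Section 2.3]{AC}}]\label{PropMarkov}
The map $M'$ is a UIHP-$*$, independent of the part removed. The variables $\cR^l$ and $\cR^r$ have the same law, and for some $c>0$,
$$\EE(\cR^r)=\frac\delta2,\qquad \EE(\cE)=1+\delta,\qquad \PP(\cR^r>k)\underset{k\to+\infty}{\sim} ck^{-3/2},$$
where $\delta=2/3$ for the UIHPT and $\delta=1$ for the UIHPQ.
\end{Prop}

We read off two more facts from the list of configurations in \cite[Section 2.3.1]{AC}. Say that $\sA$ is a \emph{right ear} if $\cR^l=0$, $\cR^r=1$ and the swallowed edge is an edge of $\sA$. \emph{Left ears} are defined symmetrically. Ears have positive probability: it suffices that the enclosed $2$-gon be reduced to a single edge.

The second fact is the value of $\eta:=\PP(\cR^r>0)$, namely
\begin{equation}\label{eta}
\eta^\triangle=1/6,\qquad \eta^\square=2/9.
\end{equation}
Indeed, a triangle has an inner vertex with probability $2/3$, and otherwise swallows edges on exactly one side. For quadrangles, let $Z_{2j}$ be the Boltzmann partition function of the $2j$-gon, so that $Z_2=4/3$, and put $z=\sum_{j\geq1}54^{1-j}Z_{2j}$. The face has two inner vertices with probability $3/8$. The configurations with one inner vertex form four families (left or right, odd or even swallowed length), of mass $z/12$ each. Those with no inner vertex form three families (zero, one or two vertices on the right of $e$), of mass $z^2/54$ each. The total mass is one, so $z=3/2$. The event $\{\cR^r>0\}$ consists of two families of each kind, less the configuration of swallowed length zero, which has mass $Z_2/12$. Hence $\eta^\square=1/4+1/12-1/9=2/9$.

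\subsection{Percolation models}

The \emph{cells} of $M$ are its vertices, edges or faces, according to the model. Given $M$, the inner cells are independently black with probability $p\in(0,1)$ and white otherwise, and $\PP$ averages over both the map and the colours. A cell coloured at random in this way, whose colour has not been looked at, is \emph{free}. Two faces are adjacent when they share an edge.

For $k\in\mathbb{Z}$, the \emph{boundary cell $k$} is the vertex $k$ in the site model, and the edge $[k,k+1]$ in the other two. In the face model, its colour is that of an imaginary face glued below it. In Theorem \ref{ThMain}, the boundary cell $k$ is black if and only if
\begin{equation}\label{bc}
0\leq k<\lfloor\lambda a\rfloor\qquad\text{or}\qquad k\geq\lfloor\lambda a\rfloor+\lfloor\lambda b\rfloor .
\end{equation}
The threshold $p_c$ is the infimum of the values of $p$ for which the black cluster of the origin is infinite with positive probability. By \cite[Theorem 1]{AC},
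\begin{equation}\label{pcAC}
p_{c,\mathrm{bond}}=\frac{\delta}{2+\delta},\qquad p_{c,\mathrm{face}}=\frac{2+\delta}{2+2\delta}.
\end{equation}

We draw black paths along edges in the site and bond models. In the face model we draw them through the interiors of the faces and the midpoints of the edges they cross. A \emph{barrier} is a compact curve which runs
\begin{itemize}
\item (bond) through interiors of faces and midpoints of white edges;
\item (site) through interiors of faces and white vertices;
\item (face) along edges that have a white face, real or imaginary, on at least one side.
\end{itemize}
A black path cannot meet a barrier, whereas two curves in the half-plane whose endpoints alternate along the boundary must meet. So a barrier from $(-\infty,0)$ to a boundary point strictly between the two black segments rules out the crossing.

\subsection{Ladder heights and the arcsine law}

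For $0<x<y$, set
$$g(x,y):=\frac2\pi\arctan\sqrt{\frac{y-x}{x}}=\frac1\pi\int_0^{(y-x)/x}\frac{du}{(1+u)\sqrt u}.$$
We use the following case of the Dynkin--Lamperti theorem.

\begin{Thbis}[{\cite[Section XIV.3]{F}}]
Let $H_1,H_2,\ldots$ be i.i.d.\ and positive, with $\PP(H_1>k)\sim Ck^{-1/2}$ for some $C>0$. The probability that one of the sums $H_1+\dots+H_i$ lies in $(\lambda x,\lambda y]$ tends to $g(x,y)$ as $\lambda\to+\infty$.
\end{Thbis}

In the next statement, $L_n$ should be thought of as the location of the exploration, and $Y_n$ as the length of the initial boundary that it has consumed on one side.

\begin{Prop}\label{PropWalk}
Let $(R_n,X_n,\Gamma_n)_{n\geq1}$ be i.i.d.\ copies of an integer-valued triple $(R,X,\Gamma)$, where $R$ and $\Gamma$ are nonnegative and independent, and for some $c>0$,
$$\EE(X)=0,\qquad |X-R|\leq\Gamma,\qquad \EE(\Gamma^2)<\infty,\qquad \PP(R>k)\sim ck^{-3/2}.$$
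Let $Y_0=L_0=0$ and
\begin{equation}\label{rec}
Y_n=\max(Y_{n-1},\,L_{n-1}+R_n),\qquad L_n=\min(L_{n-1}+X_n,\,Y_n+1).
\end{equation}
Then $Y_n\to+\infty$ almost surely, and for $0<x<y$,
$$\liminf_{\lambda\to+\infty}\PP\big(\exists\, n: Y_n\in(\lambda x,\lambda y]\big)\geq g(x,y).$$
\end{Prop}

\begin{proof}
Let $S_n=X_1+\dots+X_n$ and $\bar S_n=\max_{0\leq m\leq n}S_m$. The walk is centered, so it oscillates. Let $\tau$ be its first strict ascending ladder time, $H=S_\tau$, and let $v(j)$ be the expected number of visits to $-j$ before time $\tau$, for $j\geq0$.

\medskip
\textbf{The tail of $H$.} By the duality lemma \cite[Section XII.2]{F}, $v$ is the renewal mass function of the weak descending ladder heights. Let $H'\geq0$ be the size of the first of these. By duality again, the expected number of visits to any $j\geq 0$ before the first weak descending ladder time is at most one. Thus $\PP(H'\geq k)\leq\sum_{j\geq0}\PP(X\leq-k-j)$, and since $X\geq-\Gamma$, the mean $\mu=\EE(H')>0$ is finite. It follows that $v(j)\leq v(0)<\infty$, and that $V(m):=\sum_{0\leq j<m}v(j)\sim m/\mu$ by the elementary renewal theorem. As $\PP(\Gamma>k)=O(k^{-2})$, we have $\PP(X>k)\sim ck^{-3/2}$. Therefore
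$$\PP(H>k)=\sum_{j\geq0}v(j)\PP(X>k+j)=\EE\big[V((X-k)_+)\big]\sim\frac{\EE[(X-k)_+]}{\mu}\sim\frac{2c}{\mu}k^{-1/2},$$
where the first equivalence uses $|V(m)-m/\mu|\leq\varepsilon m+C_\varepsilon\one_{\{m>0\}}$. In particular $\EE(H)=\infty$.

\medskip
\textbf{Comparison of $Y$ with $\bar S$.} Call a step $m$ \emph{high} if $S_{m-1}+R_m+\Gamma_m\geq\bar S_{m-1}$, and let $\Lambda_n$ be the sum of $\Gamma_m$ over the high steps $m\leq n$. Between successive strict ascending ladder times, the increments of $\Lambda$ are i.i.d.\ with mean
$$\sum_{j\geq0}v(j)\,\EE\big[\Gamma\one_{\{R+\Gamma\geq j\}}\big]\leq v(0)\,\EE\big[\Gamma(R+\Gamma+1)\big]<\infty,$$
while those of $\bar S$ are i.i.d.\ with infinite mean. By the law of large numbers, $\Lambda_n=o(\bar S_n)$ almost surely.

Put $K_n=S_n-L_n$. By (\ref{rec}), $K_n-K_{n-1}=(L_{n-1}+X_n-Y_n-1)_+\leq\Gamma_n$. When this increment is positive, $L_n=Y_n+1\geq L_m$ for all $m\leq n$, so that $S_n>\bar S_{n-1}$ and the step $n$ is high. Hence $0\leq K_n\leq\Lambda_n$. For $m\leq n$, this gives $S_m=L_m+K_m\leq Y_n+1+\Lambda_n$. It also gives $L_{m-1}+R_m\leq S_{m-1}+R_m$, and the right-hand side is at most $S_m+\Gamma_m\leq \bar S_n+\Lambda_n$ if $m$ is high, and at most $\bar S_n$ if it is not. We conclude that $|Y_n-\bar S_n|\leq\Lambda_n+1$, so $Y_n/\bar S_n\to1$ almost surely.

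\medskip
Finally, let $x<x'<y'<y$. By the Dynkin--Lamperti theorem, $\bar S$ takes a value in $(\lambda x',\lambda y']$ with probability tending to $g(x',y')$. Outside an event of vanishing probability, $Y$ then takes a value in $(\lambda x,\lambda y]$. Let $x'\to x$ and $y'\to y$.
\end{proof}

\section{Peeling process and site percolation threshold}\label{SecPeeling}

\subsection{Peeling process}

In this section the boundary cells $k\geq0$ are black. We use the same algorithm with two conditions on the other boundary cells.
\begin{itemize}
\item In the \emph{left exploration}, they are all white.
\item In the \emph{right exploration}, the cell $-1$ is white. The cells $k\leq-2$ are free in the bond and site models, and white in the face model.
\end{itemize}
The names indicate on which side we shall watch the boundary being consumed.

\begin{Alg}
Let $M_0=M$, and let $e_0$ be the edge $[-1,0]$ (bond), $[-2,-1]$ (site) or $[0,1]$ (face). At step $n\geq1$, peel $e_{n-1}$ in $M_{n-1}$. This reveals a face $\sA_n$, with parameters $(\cE_n,\cR^l_n,\cR^r_n)$, and leaves a map $M_n$. Choose the edge $e_n$ of $\partial M_n$ as follows.
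\begin{itemize}
\item (Bond) Inspect the edges of $\partial M_n$ from right to left, starting with the rightmost exposed edge, until a white one is found. This edge is $e_n$.
\item (Site) If $\cR^r_n=0$, then $e_n$ is the rightmost exposed edge. Otherwise, inspect the vertices of $\partial M_n$ from right to left, starting with the left endpoint of the rightmost exposed edge, until a white one is found. The edge on its left is $e_n$.
\item (Face) Reveal the colour of $\sA_n$ and give it to the exposed edges. The leftmost black edge of $\partial M_n$ is $e_n$.
\end{itemize}
\end{Alg}

Write $e_n=[u_n,v_n]$, with $u_n$ on the left. By induction, $\partial M_n$ has the following pattern. In the bond model, $e_n$ is white and the edges on its right are black. In the site model, $v_n$ is white and the vertices on its right are black. In both, the cells on the left of this white cell have not been inspected. In the face model, $e_n$ and the edges on its right are black, and those on its left are white.

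We may produce the colours revealed at step $n$ from a fresh infinite sequence of coin tosses, not all of which are used. Let $G_n$ be the number of black outcomes before the first white one, so that $\PP(G_n\geq k)=p^k$. In the face model, $\sA_n$ is black if and only if $G_n\geq1$. By Proposition \ref{PropMarkov}, the pairs formed by the configuration of $\sA_n$ (including whether it is an ear) and by $G_n$ are i.i.d., with independent components. Define $J_n$ by the following table.
$$\begin{array}{c|ccc}
 & \text{bond} & \text{site} & \text{face}\\ \hline
J_n & G_n & (1+G_n)\one_{\{\cR^r_n>0\}} & \cE_n\one_{\{G_n\geq1\}}-1\\[1mm]
\EE(J_n) & p/(1-p) & \eta/(1-p) & p(1+\delta)-1
\end{array}$$
Then \emph{$v_n$ lies $J_n$ edges to the left of the right end of the exposed path}, unless the inspection is cut short by the white boundary of the left exploration. Set
$$X^r_n=\cR^r_n-J_n,\qquad X^l_n=\cR^l_n+J_n+1-\cE_n,\qquad \Gamma_n=G_n+3.$$
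For $s\in\{l,r\}$ we have $|X^s_n-\cR^s_n|\leq\Gamma_n$. Moreover,
\begin{equation}\label{drift}
\EE(X^l_n)=-\EE(X^r_n)=\EE(J_n)-\delta/2 .
\end{equation}
This vanishes for exactly one value $p_0$ of $p$. In the bond and face models, $p_0$ is the threshold (\ref{pcAC}). In the site model $p_0=1-2\eta/\delta$, which by (\ref{eta}) is $1/2$ for the UIHPT and $5/9$ for the UIHPQ. Thus \emph{for $p=p_0$, both triples $(\cR^s_n,X^s_n,\Gamma_n)$ satisfy the assumptions of Proposition \ref{PropWalk}}.

\medskip
The lines $\partial M_n$ and $\partial M$ agree outside a finite set. In the right exploration, number the vertices of $\partial M_n$ consecutively, in such a way that far to the right the number of a vertex is its distance to $v_0$ along $\partial M$. Call this number its \emph{coordinate}, and let $L_n$ be the coordinate of $v_n$. In the left exploration, use in the same way the distance to $u_0$ far to the left, and let $L_n$ be the coordinate of $u_n$.

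In the exploration of side $s$, the end of the $n$-th exposed path on that side has coordinate $L_{n-1}+\cR^s_n$. Let $Y_n$ be the largest of these coordinates up to step $n$, with $Y_0=0$. Then $\partial M_n$ and $\partial M$ coincide from coordinate $Y_n$ onwards. When $Y_n>Y_{n-1}$, the exposed path ends at the vertex $w$ of $\partial M$ with coordinate $Y_n$. We then say that step $n$ is a \emph{landing} at $w$.

\begin{Lem}\label{LemRec}
In the exploration of side $s$, the pair $(Y_n,L_n)$ satisfies (\ref{rec}) with $R_n=\cR^s_n$ and $X_n=X^s_n$.
\end{Lem}

\begin{proof}
The first equation is the definition of $Y_n$. If the inspection is not cut short, the position of $v_n$ given above yields $L_n=L_{n-1}+X^s_n$. This is always so in the right exploration, and in the face model. In these cases $X^s_n\leq\cR^s_n+1$, so the minimum in (\ref{rec}) has no effect.

There remains the left exploration in the bond and site models. There no inspection ever goes past a cell of $\partial M$, since the first one it meets is white. So the inspection at step $n$ sees free inner cells until it reaches either the edge between coordinates $Y_n$ and $Y_n+1$ (bond), or the vertex of coordinate $Y_n$ (site). If it gets that far it stops, and $L_n=Y_n+1$. This is the minimum in (\ref{rec}).
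\end{proof}

\subsection{Paths and barriers}

A landing at step $n$ is \emph{successful} if the condition in the following table holds.
\begin{center}
\begin{tabular}{c|l|l}
 & right exploration & left exploration\\ \hline
bond & $G_n=0$, $\sA_{n+1}$ is a right ear & $G_n\geq3$\\
site & no condition & $G_{n+1}\geq4$, $\sA_{n+1}$ is a right ear\\
face & $G_n=0$ & $G_n\geq 1$, $G_{n+1}\geq1$, $\sA_{n+1}$ is a left ear
\end{tabular}
\end{center}

\begin{Lem}\label{LemPaths}
Suppose that there is a successful landing at $w$.
\begin{enumerate}
\item In the right exploration, once the boundary cell $w$ is painted white, there is a barrier from $(-\infty,0)$ to $w$ or to the midpoint of $[w,w+1]$. It uses no boundary cell $k\geq0$ other than $w$.
\item In the left exploration, once the boundary cells $w-1$ and $w$ are painted black, a black path joins one of them to a boundary cell $k\geq0$.
\end{enumerate}
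\end{Lem}

\begin{proof}
Let $n$ be the step of the landing. We use repeatedly that an edge or vertex of $\partial M_m$ either lies on $\partial M$ or belongs to one of $\sA_1,\ldots,\sA_m$.

\medskip
\textbf{Right exploration.} In the bond model, each face $\sA_{m+1}$ is incident to the white edge $e_m$, which lies in $(-\infty,0]$ or belongs to an earlier face. By induction, a barrier joins $(-\infty,0)$ to the interior of every revealed face. If $G_n=0$ then $v_n=w$, so the right ear $\sA_{n+1}$ is incident to $[w,w+1]$, and we extend the barrier to the midpoint of this edge.

In the site model, the same induction applies with the white vertex $v_m$ in place of $e_m$. We extend the barrier to $w$, which is a vertex of $\sA_n$.

In the face model, $\sA_n$ is white, so all the edges of $\partial M_n$ on the left of $w$ are white. Following them from a vertex far to the left gives the barrier.

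\medskip
\textbf{Left exploration.} In the bond model, $G_n\geq3$ makes all the exposed edges black. Hence all the edges of $\partial M_n$ on the right of $w$ are black, and they form the path.

In the site model, it is enough to show that $w$ is $v_n$ or $v_{n+1}$, since the vertices of $\partial M_m$ on the right of $v_m$ form a black path. If $v_n\neq w$, then $v_n$ is on the exposed path, and at most two free vertices lie between $w$ and $v_n$. The right ear $\sA_{n+1}$ swallows nothing on the left, adds at most two free vertices and triggers an inspection. As $G_{n+1}\geq4$, all these vertices are black, so $v_{n+1}=w$.

In the face model, each face $\sA_{m+1}$ is incident to the black edge $e_m$, which lies in $[0,\infty)$ or belongs to an earlier black face. By induction, a black path joins $[0,\infty)$ to every revealed black face. Since $\sA_n$ is black, $u_n=w$, so the black left ear $\sA_{n+1}$ is incident to $[w-1,w]$.
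\end{proof}

\subsection{Computation of the percolation threshold}

\begin{proof}[Proof of Theorem \ref{ThPc}]
Let all the boundary vertices be free. By monotonicity in $p$, it is enough to show that the cluster of the origin is almost surely finite when $p=p_0$, and infinite with positive probability when $p>p_0$.

Let $p=p_0$. By translation invariance, we may run the right exploration with the first white vertex on the left of the origin in the role of $-1$, pretending that all the boundary vertices on its right are black. By Proposition \ref{PropWalk}, it lands at infinitely many vertices $w>0$. Their true colours are independent of the exploration, so almost surely one of them is white. Lemma \ref{LemPaths} then gives a barrier which separates the origin from infinity.

Let $p>p_0$. In the right exploration, $L_n$ is a random walk with negative drift by (\ref{drift}), and $J_n/n\to0$. Hence $L_{n-1}+\cR^r_n=L_n+J_n\to-\infty$, and there is $k$ such that $\sup_nY_n\leq k$ with positive probability. On this event, the vertex $k$ stays on $\partial M_n$ for ever. The vertices of $\partial M_n$ from $v_n$ (excluded) to $k$ form a black path, whose length tends to infinity and which uses no boundary vertex beyond $k$. Under the free boundary condition, there is a positive probability that $-1$ is white and $0,\ldots,k$ are black. So the cluster of the origin is infinite with positive probability.
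\end{proof}

\section{Scaling limits of crossing probabilities}

From now on $p=p_c$. We have seen that $p_c=p_0$ in all six models.

\subsection{Asymptotic probabilities for successful landings}

\begin{Prop}\label{PropSuccess}
In both explorations, for $0<x<y$,
$$\liminf_{\lambda\to+\infty}\PP\big(\text{there is a successful landing with } Y_n\in(\lambda x,\lambda y]\big)\geq g(x,y).$$
\end{Prop}

\begin{proof}
By Lemma \ref{LemRec} and Proposition \ref{PropWalk}, there are infinitely many landings. Whether step $n$ is a landing is decided by the earlier steps and the configuration of $\sA_n$. Whether it is successful is decided by $G_n$ and step $n+1$. So the first, third, fifth, \ldots\ landings are successful independently, with the same positive probability, and almost surely infinitely many landings are successful.

Let $N$ be the first step with $Y_N>\lambda x$, and let $N'>N$ be the next successful landing. We claim that $Y_{N'}-Y_N$ is tight as $\lambda\to+\infty$. Put $D=Y_N+1-L_N$. The recursion (\ref{rec}) is invariant under a common translation of $Y$ and $L$, and the steps after $N$ are independent of the past. So given $D=d$, the finite variable $Y_{N'}-Y_N$ has a law which depends on $d$ only, and not on $\lambda$. Since $N$ is a landing, $D=(1+\cR^s_N-X^s_N)_+\leq G_N+4$. Finally $G_N$ has the law of $G_1$, because the event $\{N=n\}$ is independent of $G_n$. This proves the claim.

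For $x<y'<y$, Proposition \ref{PropWalk} now gives
$$\liminf_{\lambda\to+\infty}\PP(Y_{N'}\leq\lambda y)\geq\liminf_{\lambda\to+\infty}\PP(Y_N\leq\lambda y')\geq g(x,y'),$$
and we let $y'\to y$.
\end{proof}

\subsection{Proof of Theorem \ref{ThMain}}

Consider percolation with the boundary condition (\ref{bc}). We run both explorations on this map and its inner colours, each with its own boundary condition. Let
$$\theta:=\frac2\pi\arctan\sqrt{a/b}=\frac1\pi\arccos\left(\frac{b-a}{a+b}\right),$$
with $\theta=1$ if $b=0$. Note that $1-\theta=\frac2\pi\arctan\sqrt{b/a}$.

\medskip
\textbf{Lower bound.} We may assume that $a>0$. Take $b<x<y<a+b$, and run the left exploration with the vertex $\lfloor\lambda a\rfloor+\lfloor\lambda b\rfloor$ as origin. Suppose that it has a successful landing at $w$, with coordinate in $(\lambda x,\lambda y]$. For large $\lambda$, the cells $w-1$ and $w$ belong to the finite black segment, so there is a crossing by Lemma \ref{LemPaths}. Proposition \ref{PropSuccess} gives
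$$\liminf_{\lambda\to+\infty}\PP\big(\mathsf{C}^*(\lambda a,\lambda b)\big)\geq g(x,y),$$
and $g(x,y)\to\theta$ as $x\to b$ and $y\to a+b$.

\medskip
\textbf{Upper bound.} We may assume that $b>0$. Take $a<x<y<a+b$, and run the right exploration from the vertex $0$, sampling its free boundary colours independently of everything else. Suppose that it has a successful landing at $w$, with coordinate in $(\lambda x,\lambda y]$. For large $\lambda$, the edge $[w,w+1]$ lies strictly inside the finite white segment. The only boundary cells used by the barrier of Lemma \ref{LemPaths} are $w$ and cells $k<0$, all of which are white under (\ref{bc}). It is therefore a barrier for the true colouring, and there is no crossing. Proposition \ref{PropSuccess} gives
$$\liminf_{\lambda\to+\infty}\Big(1-\PP\big(\mathsf{C}^*(\lambda a,\lambda b)\big)\Big)\geq g(x,y),$$
and $g(x,y)\to1-\theta$ as $x\to a$ and $y\to a+b$.

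\medskip
The two bounds together show that the crossing probability tends to $\theta$. \qed

\end{document}
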